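\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\makeatletter
\@addtoreset{thm}{section}
\makeatother
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Automorphisms satisfying an ordered identity]
{Commutativity of finite groups with a fixed-point-free automorphism
satisfying an ordered identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


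\begin{abstract}
Let $f(x)=a_0+a_1x+\cdots+a_dx^d\in\Z[x]$ be irreducible, and let $G$ be a finite group with a
fixed-point-free automorphism $\alpha$ such that
\[
g^{a_0}\cdot\alpha(g)^{a_1}\cdots\alpha^d(g)^{a_d}=1\qquad\text{for all }g\in G.
\]
Burde and Moens proved that $G$ is nilpotent of class at most $d^{2^d}$ once finitely many prime
divisors of $|G|$ are excluded. We show that $d^{2^d}$ can be replaced by the optimal bound $1$ for
all but finitely many $f(x)$ of each degree, and in particular whenever $|a_0a_d|\ne1$. For every
primitive $f(x)$, we also determine exactly which sets of prime divisors force $G$ to be nilpotent of
bounded class. Finally, we obtain the optimal class bound for the cyclotomic polynomials $\Phi_n(x)$
where $n$ has two prime divisors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A finite group with a fixed-point-free automorphism of prime order $p$ is nilpotent by Thompson
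\cite{Thompson}. Its class is bounded in terms of $p$ by Higman \cite{Higman}, and
Kreknin--Kostrikin \cite{KK} gave a doubly exponential bound. Burde and Moens
\cite[Corollary 1.0.1]{BM} extended these theorems from the polynomial $1+x+\cdots+x^{p-1}$ to every
irreducible $f(x)=a_0+\cdots+a_dx^d\in\Z[x]$; see also the earlier preprint \cite{Moens1}. They
proved that a finite group $G$ with a fixed-point-free automorphism $\alpha$ satisfying
\begin{equation}\label{eq:id}
g^{a_0}\cdot\alpha(g)^{a_1}\cdots\alpha^d(g)^{a_d}=1\qquad\text{for all }g\in G
\end{equation}
is nilpotent of class at most $d^{2^d}$ if $|G|$ is coprime to a certain non-zero integer
$\iota(f)$. We will show that, apart from finitely many polynomials of each degree, the correct bound
is $1$.

\begin{cor}\label{cor:main}
Let $d\geqslant1$. Let $\mathcal E_d$ be the finite set of polynomials $a_0+\cdots+a_dx^d\in\Z[x]$
that satisfy $|a_0a_d|=1$, have a non-real root, and have all their roots of modulus less than
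$(3d)^{2^{d+2}}$. To each irreducible $f(x)\notin\mathcal E_d$ of degree $d$ belongs an explicit
integer $\iota^*(f)\ne0$ such that the following holds. If a finite group $G$ of order coprime to
$\iota^*(f)$ has a fixed-point-free automorphism satisfying \eqref{eq:id}, then $G$ is abelian.
\end{cor}

The integer $\iota^*(f)$ is given in Definition~\ref{def:iota}. Some exceptions are unavoidable: the
conclusion fails for the cyclotomic polynomial $\Phi_n(x)$ whenever $n>1$ is odd
(Example~\ref{ex:cyc}).

The corollary comes from two theorems. The first sharpens the conclusion of the Burde--Moens theorem.
The second replaces its coprimeness hypothesis by a necessary and sufficient condition. Both exploit
the order of the factors in \eqref{eq:id}.

\subsection{Ordered identities}\label{sec:1.1}

Throughout, $f(x)=a_0+\cdots+a_dx^d\in\Z[x]$ has degree $d\geqslant1$, and
$\ell:=|a_0|+\cdots+|a_d|$. Irreducibility is meant in $\Z[x]$, so an irreducible $f(x)$ is primitive.

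\begin{defi}
As in \cite{BM}, we call $f(x)$ an \emph{ordered identity} of an endomorphism $\alpha$ of a group $G$
if \eqref{eq:id} holds. We denote the left-hand side of \eqref{eq:id} by $W(g)$. An \emph{$f$-group}
is a finite group with a fixed-point-free automorphism that has $f(x)$ as an ordered identity.
\end{defi}

\begin{defi}\label{def:kappa}
We put
\[
\Theta(x,y):=\sum_{i<j}a_ia_jx^iy^j+\sum_i\binom{a_i}{2}(xy)^i ,
\]
where $\binom a2=a(a-1)/2$ for all $a\in\Z$. Let $J(f)$ be the ideal of $\Z[x,y]$ generated by
$f(x)$, $f(y)$, $f(xy)$ and $\Theta(x,y)$, and let $\kappa(f)\geqslant0$ be the generator of
$J(f)\cap\Z$.
\end{defi}

For $a<0$, we read $\sum_{k=0}^{a-1}$ as $-\sum_{k=a}^{-1}$. We abbreviate
$\sum_{i=0}^d\sum_{k=0}^{a_i-1}$ to $\sum_{i,k}$; this is a signed sum of $\ell$ terms. We also put
\[
z_{i,k}(x):=a_0+a_1x+\cdots+a_{i-1}x^{i-1}+kx^i .
\]
The standard basis of the group ring of an additive group $P$ is written $(e(t))_{t\in P}$.

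\begin{defi}\label{def:exc}
Let $p,q$ be primes, possibly equal. Let $\mu\in\Fb_p\setminus\{0,1\}$ be a root of $f(x)$, of
multiplicative order $n$, and let $\lambda\in\Fb_q\setminus\{0,1\}$. In the group ring $\Fb_q[F]$ of
the additive group of $F:=\F_p(\mu)$, we define
\[
E_r:=\sum_{i\equiv r\bmod n}\lambda^{\lfloor i/n\rfloor}\sum_{k=0}^{a_i-1}e\bigl(z_{i,k}(\mu)\bigr)
\qquad(0\leqslant r<n).
\]
The pair $(p,q)$ is \emph{exceptional} for $f(x)$ if $E_0=\cdots=E_{n-1}=0$ for some such $\mu$ and
$\lambda$.
\end{defi}

For primitive $f(x)$, only finitely many $\mu$ and $\lambda$ have to be tested for a given pair
(Lemma~\ref{lem:exc}).

\begin{ex}
(a) For $f(x)=-n+x$, we get $\kappa(f)=\binom n2$. This polynomial describes the $n$-abelian groups
of Baer \cite{Baer} and Alperin \cite{Alperin}. (b) For $f(x)=1+x+x^2+x^3$, every pair of odd primes
is exceptional, with $\mu=-1$ and $\lambda=-1$. (c) A primitive polynomial of degree at most $2$ has
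no exceptional pairs (Lemma~\ref{lem:exc}).
\end{ex}

\subsection{Main results}\label{sec:1.2}

\begin{thm}[Commutativity]\label{thm:A}
Let $f(x)$ be irreducible with $f(0)f(1)\ne0$. Assume at least one of the following.
\begin{itemize}
\item[(a)] $|a_0a_d|\ne1$.
\item[(b)] Some complex root of $f(x)$ has modulus at least $(3d)^{2^{d+2}}$.
\item[(c)] $f(x)$ has a real root $\nu>0$, but no root of modulus $\sqrt\nu$.
\item[(d)] All roots of $f(x)$ are real.
\end{itemize}
Then $\kappa(f)\ne0$. If $f(x)$ is an ordered identity of an endomorphism of a nilpotent group $G$,
then the exponent of $[G,G]$ divides a power of $\kappa(f)$.
\end{thm}

The main point is the non-vanishing of $\kappa(f)$. We will see that, if $\kappa(f)=0$, then the set
of $p$-adic absolute values of the roots of $f(x)$ is closed under taking square roots, for every $p$,
and that the same is approximately true over $\C$ (Lemma~\ref{lem:half}). The invariant also detects
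the right primes.

\begin{prop}\label{prop:sharp}
Let $f(x)$ be irreducible and let $q$ be a prime not dividing $f(0)f(1)$. A non-abelian $f$-group of
$q$-power order exists if and only if $q$ divides $\kappa(f)$.
\end{prop}

Our second theorem makes no exceptions, and it does not require irreducibility.

\begin{thm}[Exceptional primes]\label{thm:B}
Let $f(x)$ be primitive and let $\pi$ be a set of primes. The following are equivalent.
\begin{itemize}
\item[(a)] No pair in $\pi\times\pi$ is exceptional for $f(x)$.
\item[(b)] Every $f$-group that is a $\pi$-group is nilpotent of class at most $(d^2+d\ell)^{2^d}$.
\item[(c)] The $f$-groups that are $\pi$-groups are nilpotent of bounded class.
\end{itemize}
\end{thm}

An exceptional pair with $p\ne q$ produces a non-nilpotent $f$-group, and one with $p=q$ produces
$f$-groups of arbitrarily large class (Proposition~\ref{prop:constr}). Conversely, we extract an
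exceptional pair from every non-nilpotent $f$-group (Theorem~\ref{thm:nil}) and from every nilpotent
$f$-group of large class (Theorem~\ref{thm:class}).

We can also settle a family of polynomials that Corollary~\ref{cor:main} leaves out. Here no primes
need to be excluded.

\begin{cor}\label{cor:cyc}
Let $n$ have exactly two prime divisors, and let $\Phi_n(x)$ be an ordered identity of an automorphism
of a finite group $G$. If $n$ is even, then $G$ is abelian. If $n$ is odd, then $G$ is nilpotent of
class at most $2$, and this bound is attained.
\end{cor}

The bound in \cite[Corollary 1.2.7]{BM} for these groups is $\varphi(n_0)^{2^{\varphi(n_0)}}$, where
$n_0$ is the product of the two primes.

\subsection{Remarks}\label{sec:1.3}

The closest earlier result is \cite[Remark 8.1.5]{BM}, which gives commutativity when no product of
two roots of $f(x)$ is a root. This condition fails for infinitely many irreducible polynomials already
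in degree $6$. The main theorems of \cite{BM} allow the factors of the identity to be split and
reordered, and in that generality Corollary~\ref{cor:main} is false. Both claims are shown in
Example~\ref{ex:unordered}. For reducible polynomials, Moens \cite{Moens2} and Khukhro--Moens
\cite{KM} obtained bounds on the Fitting height.

By Theorem~\ref{thm:B} and the Burde--Moens theorem, the primes not dividing $\iota(f)$ satisfy
condition (a) of Theorem~\ref{thm:B}, and no weaker condition than (a) will do. Under this weakest
hypothesis, the bound on the class has to depend on the coefficients of $f(x)$ as well as on its degree
(Example~\ref{ex:coeff}).

Several of our tools are classical. The elements $E_r$ are built from the Fox derivatives \cite{Fox}
of the word $W$, and testing a law on metabelian groups is a familiar method for varieties of groups;
see \cite{BurnsMedvedev,Point}. The character argument in Section~\ref{sec:7} and the passage from
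derived length to class follow Higman \cite{Higman} and Kreknin--Kostrikin \cite{KK}, as they do in
\cite{BM}.

We have not been able to decide whether some irreducible $f(x)\ne\pm x$ with $\kappa(f)=0$ is not
cyclotomic, up to sign. If there is no such polynomial, then Corollary~\ref{cor:main} holds for all
non-cyclotomic irreducible $f(x)$. Our methods do not improve the bound for $\Phi_p(x)$.

\subsection{Overview}\label{sec:1.4}

Section~\ref{sec:2} lists the results that we quote. Section~\ref{sec:3} contains the arithmetic: the
non-vanishing of $\kappa(f)$, the cyclotomic computation, and the basic properties of exceptional
pairs. In Section~\ref{sec:4}, we evaluate the word $W$ and construct examples. Theorem~\ref{thm:A}
and Proposition~\ref{prop:sharp} are proved in Section~\ref{sec:5}. In Section~\ref{sec:6}, we
linearize \eqref{eq:id} in the associated Lie ring, and in Section~\ref{sec:7} we prove
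Theorem~\ref{thm:B}. The corollaries are derived in Section~\ref{sec:8}.

\section{Preliminaries}\label{sec:2}

We write $[g,h]=g^{-1}h^{-1}gh$. Longer commutators and Lie brackets are left-normed. The lower central
series of a group or Lie ring is denoted by $(\Gamma_i)_{i\geqslant1}$, and the nilpotency class by
$c(\cdot)$.

\begin{lem}[{\cite[Lemma 2.0.5]{BM}}]\label{lem:section}
A fixed-point-free automorphism of a finite group induces a fixed-point-free automorphism on every
invariant section.
\end{lem}

In particular, invariant sections of $f$-groups are $f$-groups.

\begin{thm}[Rowley \cite{Rowley}]\label{thm:rowley}
Every finite group with a fixed-point-free automorphism is solvable.
\end{thm}

\begin{thm}[{Kreknin--Kostrikin \cite{KK}; Shalev \cite[Proposition 2.4]{Shalev};
see \cite[Theorem 2.0.11]{BM}}]\label{thm:shalev}
Let a Lie ring be graded by the multiplicative group of a field, with finite support $X$ not containing
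$1$. Then its derived length is at most $2^{|X|}$.
\end{thm}

\begin{thm}[{Basis theorem; \cite[Theorem 11.2.4]{Hall}}]\label{thm:hall}
Modulo $\Gamma_N$, every element of a free group of finite rank is an ordered product of powers of the
basic commutators of weight less than $N$, with uniquely determined exponents.
\end{thm}

\begin{thm}[{Burde--Moens \cite[Corollary 1.2.7]{BM}}]\label{thm:bm}
If $n\geqslant2$ and $\Phi_n(x)$ is an ordered identity of an automorphism of a finite group, then the
group is nilpotent.
\end{thm}

\section{The invariants and their properties}\label{sec:3}

\subsection{\texorpdfstring{The polynomial $\Theta$}{The polynomial Theta}}\label{sec:3.1}

Definition~\ref{def:kappa} immediately gives
\begin{align}
\Theta(x,y)+\Theta(y,x)&=f(x)f(y)-f(xy),\label{eq:sym}\\
2\Theta(x,y)+f(xy)&=\sum_ia_i^2(xy)^i+2\sum_{i<j}a_ia_jx^iy^j.\label{eq:quad}
\end{align}
By \eqref{eq:sym}, if $(\lambda,\mu)$ is a zero of $J(f)$ in some field, then so is $(\mu,\lambda)$.
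By the Nullstellensatz, $\kappa(f)=0$ if and only if $J(f)$ has a zero in $\Qb^2$.

\begin{lem}\label{lem:squares}
Suppose that $f(x)=(x-\lambda)h(x)$ with $h(x)=\sum_jh_jx^j\in\C[x]$. For every $\mu\in\C$, we have
\[
2\Theta(\lambda,\mu)+f(\lambda\mu)=\lambda(\lambda-\mu)\sum_jh_j^2(\lambda\mu)^j .
\]
\end{lem}

\begin{proof}
With $h_{-1}=h_d=0$, we have $a_j=h_{j-1}-\lambda h_j$ and
$\sum_{i<j}a_i\lambda^i=-\lambda^jh_{j-1}$. By \eqref{eq:quad}, the left-hand side is therefore
\[
\sum_j(a_j-2h_{j-1})a_j(\lambda\mu)^j=\sum_j(\lambda^2h_j^2-h_{j-1}^2)(\lambda\mu)^j .
\]
A shift of the index in the second term gives the result.
\end{proof}

\subsection{\texorpdfstring{The invariant $\kappa$ of an irreducible polynomial}
{The invariant kappa of an irreducible polynomial}}\label{sec:3.2}

We regard $\Qb$ as a subfield of $\C$.

\begin{lem}\label{lem:half}
Let $f(x)$ be irreducible with $f(0)\ne0$ and $\kappa(f)=0$. Let $\nu\in\Qb$ be any root of $f(x)$.
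\begin{itemize}
\item[(a)] For every non-archimedean absolute value on $\Qb$, some root $\xi$ satisfies
$|\xi|=|\nu|^{1/2}$.
\item[(b)] For the complex absolute value, some root $\xi$ satisfies
$1/(3d)<|\xi|/|\nu|^{1/2}<3d$.
\item[(c)] If $\nu$ is real and positive, then it is the product of two roots of modulus $\sqrt\nu$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(\lambda,\mu)\in\Qb^2$ be a zero of $J(f)$. Then $\lambda$, $\mu$ and $\lambda\mu$ are roots of
$f(x)$. The Galois group is transitive on the roots, so we may assume that $\lambda\mu=\nu$. By
symmetry, we may also assume that $|\mu|\leqslant|\lambda|$ for the absolute value in question. Choose
$\rho$ with $\rho^2=\nu$ and put $\tau:=\mu/\rho$. Then $\mu=\rho\tau$, $\lambda=\rho/\tau$ and
$|\tau|\leqslant1$. We write
\[
B(t):=f(\rho t)=\sum_ib_it^i,\qquad b_i=a_i\rho^i .
\]
Evaluating \eqref{eq:quad} at $(\lambda,\mu)$, we obtain
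\begin{equation}\label{eq:Q}
Q:=\sum_{i,j}\tau^{|i-j|}b_ib_j=0 .
\end{equation}

Suppose that (a) or (b) fails. By separating the small and the large roots of $B(t)$, we can write
\[
B(t)=c\,t^m\prod_{j=1}^m(1-u_jt^{-1})\prod_{j=m+1}^d(1-u_jt)
\]
with $c\ne0$. Here all $|u_j|<1$ in case (a), and all $|u_j|\leqslant1/(3d)$ in case (b). We define
$\eta_i$ by $b_m=c(1+\eta_m)$ and $b_i=c\eta_i$ for $i\ne m$. In case (a), all $|\eta_i|<1$, so that
$|Q/c^2-1|<1$. In case (b), the sum $\eta:=\sum_i|\eta_i|$ satisfies
$1+\eta\leqslant(1+1/(3d))^d$, so that
\[
|Q/c^2-1|\leqslant2\eta+\eta^2\leqslant\exp(2/3)-1<1 .
\]
Both cases contradict \eqref{eq:Q}.

In case (c), the number $\rho$ and all $b_i$ are real. Suppose that $|\tau|<1$. Since
$(1+\tau t)/(1-\tau t)=1+2\sum_{m\geqslant1}\tau^mt^m$, we have
\[
Q=\int_{|t|=1}|B(t)|^2\cdot\frac{1+\tau t}{1-\tau t}\cdot\frac{|dt|}{2\pi}.
\]
The middle factor has positive real part, and hence so does $Q$. This contradicts \eqref{eq:Q}. So
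$|\tau|=1$, which means that $|\lambda|=|\mu|=\sqrt\nu$.
\end{proof}

\begin{prop}\label{prop:kappa}
Under the assumptions of Theorem~\ref{thm:A}, we have $\kappa(f)\ne0$.
\end{prop}

\begin{proof}
We suppose that $\kappa(f)=0$ and we show that each of the four conditions fails.

(a) Fix a prime $p$ and extend the $p$-adic absolute value to $\Qb$. The absolute values of the roots
form a finite set of positive numbers, and this set is closed under square roots by
Lemma~\ref{lem:half}(a). So it is $\{1\}$. As $p$ is arbitrary, all $a_i/a_d$ are integers and
$a_0/a_d=\pm1$. Since $f(x)$ is primitive, we get $|a_0|=|a_d|=1$.

(b) Put $C:=\log(3d)$ and let $\nu_0$ be any root. Lemma~\ref{lem:half}(b) gives roots
$\nu_1,\ldots,\nu_d$ such that the numbers $v_j:=\log|\nu_j|$ satisfy $|v_{j+1}-v_j/2|<C$. By
induction, $|v_j-2^{-j}v_0|<2C$. There are only $d$ roots, so $v_i=v_j$ for some $i<j\leqslant d$.
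Then $2^{-d}|v_0|\leqslant(2^{-i}-2^{-j})|v_0|<4C$, and hence $|\nu_0|<(3d)^{2^{d+2}}$.

(c) This condition contradicts Lemma~\ref{lem:half}(c).

(d) Suppose that all roots are real. Some product of two roots is a root, so there is a positive root
$\nu$. By Lemma~\ref{lem:half}(c), it is the square of a root. By Galois conjugation, the square of
every root is a root, so all roots are roots of unity. Then $\nu=1$, contrary to $f(1)\ne0$.
\end{proof}

\subsection{\texorpdfstring{The ideal $J$ of $\Phi_{pq}(x)$}{The ideal J of a cyclotomic polynomial}}
\label{sec:3.3}

\begin{prop}\label{prop:pq}
Let $p<q$ be primes and let $\K$ be an algebraically closed field. If $p$ is odd, then every zero
$(\lambda,\mu)\in\K^2$ of $J(\Phi_{pq})$ satisfies $\lambda=\mu$. If $p=2$, then there are no zeros.
\end{prop}

\begin{proof}
Put $n:=pq$ and $f(x):=\Phi_n(x)$, and suppose first that $p$ is odd. We begin with complex numbers
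$\lambda\ne\mu$ such that $\lambda$, $\mu$ and $\nu:=\lambda\mu$ are primitive $n$-th roots of unity.
Write $\nu=\nu_p\nu_q$, with factors of orders $p$ and $q$. For $h(x):=f(x)/(x-\lambda)$, we have
\[
n\sum_jh_j^2\nu^j=\sum_{\omega^n=1}h(\omega)h(\nu/\omega)=2h(\nu_p)h(\nu_q).
\]
The first equality holds because $\deg h<n$. For the second, note that $h(x)$ vanishes at all primitive
$n$-th roots of unity other than $\lambda$, and in particular at $\mu=\nu/\lambda$. So a term can be
non-zero only if neither $\omega$ nor $\nu/\omega$ is primitive, that is, if
$\{\omega,\nu/\omega\}=\{\nu_p,\nu_q\}$. The formula
$f(x)=(x^n-1)(x-1)/((x^p-1)(x^q-1))$ gives $f(\nu_p)=q(\nu_p-1)/(\nu_p^q-1)$, which is $q$ times a
unit of $\Z[\nu]$. Likewise, $f(\nu_q)$ is $p$ times a unit. Lemma~\ref{lem:squares} now yields
\begin{equation}\label{eq:pq}
(\nu_p-\lambda)(\nu_q-\lambda)\,\Theta(\lambda,\mu)=u\cdot(\lambda-\mu)
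\quad\text{with }u\in\Z[\nu]^\times .
\end{equation}

Next, fix a ring homomorphism from the $n$-th cyclotomic integers to $\K$. We claim that every zero of
$J(f)$ in $\K^2$ lifts to a pair of primitive $n$-th roots of unity with primitive product. This is
clear if the characteristic of $\K$ is neither $p$ nor $q$. In characteristic $p$, the two coordinates
and their product have order $q$. We lift the coordinates to $q$-th roots of unity and multiply both by
the same primitive $p$-th root of unity; this works since $p$ is odd. Characteristic $q$ is analogous.
If the two lifts are equal, then so are the coordinates. If not, then \eqref{eq:pq} shows that the
coordinates are equal.

Now let $p=2$, so that $a_i=(-1)^i$ for $0\leqslant i<q$. If the characteristic of $\K$ is not $2$,
then all roots satisfy $\lambda^q=-1$, so no product of two roots is a root. In characteristic $2$, the
roots $\lambda$, $\mu$ and $\nu=\lambda\mu$ have order $q$, and
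\[
\Theta(\lambda,\mu)=\frac{f(\mu)-f(\nu)}{1-\lambda}+(\nu+\nu^3+\cdots+\nu^{q-2})
=\nu\cdot\frac{\nu^{q-1}-1}{\nu^2-1}\ne0 .\qedhere
\]
\end{proof}

\subsection{Exceptional pairs}\label{sec:3.4}

We put $R(f):=\prod_{n=2}^d\Res(f(x),x^n-1)$.

\begin{lem}\label{lem:exc}
Let $f(x)$ be primitive.
\begin{itemize}
\item[(a)] Let $(p,q)$ be exceptional, with $\mu,n,\lambda$ as in Definition~\ref{def:exc}. Then
$x^n-\lambda$ divides $f(x)$ in $\Fb_q[x]$, we have $2\leqslant n\leqslant d$, and $p$ divides $R(f)$.
\item[(b)] If $f(x)$ is irreducible and $f(1)\ne0$, then $R(f)\ne0$.
\item[(c)] If $d\leqslant2$, then there are no exceptional pairs.
\end{itemize}
\end{lem}

\begin{proof}
(a) The augmentation of $E_r$ is $\sum_{i\equiv r}a_i\lambda^{\lfloor i/n\rfloor}$. This is the
coefficient of $x^r$ in the remainder of $f(x)$ modulo $x^n-\lambda$, so the remainder is zero. Since
$f(x)$ is non-zero modulo $q$, we get $n\leqslant d$. Finally, $\mu\ne1$ is a common root of $f(x)$
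and $x^n-1$ in $\Fb_p$.

(b) If $f(x)$ vanishes at a root of unity of order $N>1$, then $N>\varphi(N)=d$.

(c) By (a), an exceptional pair would have $n=d=2$ and $\mu=-1$. The equation $(e(-1)-1)E_1=0$ reads
$e(a_0-a_1)=e(a_0)$, so $p$ divides $a_1$. Then $p$ divides $a_0+a_2$, because $f(\mu)=0$. The
equation $(e(1)-1)E_0=0$ now reads $(1-\lambda)(e(a_0)-1)=0$. So $p$ divides $a_0$, $a_1$ and $a_2$, a
contradiction.
\end{proof}

\section{Identities}\label{sec:4}

\subsection{General properties}\label{sec:4.1}

\begin{lem}\label{lem:class2}
Let $f(x)$ be an ordered identity of an endomorphism $\alpha$ of a group $G$. Then $\kappa(f)$
annihilates $\Gamma_2(G)/\Gamma_3(G)$.
\end{lem}

\begin{proof}
We may assume that $\Gamma_3(G)=1$. For $g,h\in G$, put $g_i:=\alpha^i(g)$ and $h_i:=\alpha^i(h)$.
Collecting the factors gives
\[
W(gh)=W(g)\,W(h)\prod_{i<j}[h_i,g_j]^{a_ia_j}\prod_i[h_i,g_i]^{\binom{a_i}2}.
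\]
Let $A:=G/\Gamma_2(G)$ and let $\beta:A\otimes A\longrightarrow\Gamma_2(G)$ be the surjective
homomorphism given by $h\otimes g\longmapsto[h,g]$. We let $x$ and $y$ act on $A\otimes A$ as
$\alpha\otimes1$ and $1\otimes\alpha$. The formula shows that $\beta\circ\Theta(x,y)=0$. Moreover,
$f(x)$ and $f(y)$ act as zero, and $\beta\circ f(xy)=f(\alpha)\circ\beta=0$. So $\beta$ vanishes on
$J(f)\cdot(A\otimes A)$, which contains $\kappa(f)\cdot(A\otimes A)$.
\end{proof}

\begin{lem}\label{lem:fox}
Let $V$ be an abelian normal subgroup of a group $G$, regarded as an additive module with
$t\cdot v:=tvt^{-1}$. For $v_0,\ldots,v_d\in V$ and $t_0,\ldots,t_d\in G$, we have
\[
(v_0t_0)^{a_0}\cdots(v_dt_d)^{a_d}
=\Bigl(\sum_{i,k}t_0^{a_0}\cdots t_{i-1}^{a_{i-1}}t_i^k\cdot v_i\Bigr)\,t_0^{a_0}\cdots t_d^{a_d}.
\]
\end{lem}

\begin{proof}
For every $a\in\Z$, we have $(vt)^a=(\sum_{k=0}^{a-1}t^k\cdot v)\,t^a$. It remains to move all
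elements of $V$ to the left.
\end{proof}

\subsection{Construction of examples}\label{sec:4.2}

\begin{prop}\label{prop:heis}
If $J(f)$ has a zero $(\lambda,\mu)\in\Fb_q^2$ with $\lambda,\mu,\lambda\mu\notin\{0,1\}$, then there
is an $f$-group of $q$-power order and of class $2$.
\end{prop}

\begin{proof}
Let $\K:=\F_q(\lambda,\mu)$ and let $G:=\K^3$ be the Heisenberg group, with product
$(u,v,w)(u',v',w')=(u+u',v+v',w+w'+uv')$. The automorphism
$\alpha(u,v,w):=(\lambda u,\mu v,\lambda\mu w)$ is fixed-point-free. Since
$(u,v,w)^a=(au,av,aw+\binom a2uv)$, we have
\begin{equation}\label{eq:heis}
W(u,v,w)=\bigl(f(\lambda)u,\ f(\mu)v,\ f(\lambda\mu)w+\Theta(\lambda,\mu)uv\bigr),
\end{equation}
and this is the neutral element.
\end{proof}

\begin{ex}\label{ex:cyc}
Let $n>1$ be odd, let $q$ be a prime not dividing $2n$, and let $\lambda\in\Fb_q$ have order $n$. By
\eqref{eq:sym}, the pair $(\lambda,\lambda)$ is a zero of $J(\Phi_n)$. So there is a $\Phi_n$-group of
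$q$-power order and of class $2$.
\end{ex}

\begin{ex}\label{ex:unordered}
For a prime $s$, let $\beta_1,\beta_2,\beta_3$ be the roots of $t^3-t-s$. The Galois group of this
cubic is $S_3$. The six ratios $\beta_i/\beta_j$ with $i\ne j$ are distinct, and they are the roots of
the irreducible polynomial
\[
f(x)=s^2(x^2+x+1)^3-x^2(x+1)^2 .
\]
Corollary~\ref{cor:main} applies to $f(x)$, although the product of the roots $\beta_1/\beta_2$ and
$\beta_2/\beta_3$ is again a root. For infinitely many primes $q$, these two roots reduce to distinct
elements $\lambda,\mu\in\F_q$ with $\lambda,\mu,\lambda\mu\notin\{0,1\}$. In the Heisenberg group
above, $g=(u,v,w)$ satisfies $[g,\alpha(g)]=(0,0,(\mu-\lambda)uv)$. By \eqref{eq:heis}, there is an
$m\geqslant0$ with $W(g)[g,\alpha(g)]^m=1$ for all $g$. So $f(x)$ is an identity, in the unordered
sense of \cite[Definition 1.1.3]{BM}, of a fixed-point-free automorphism of a non-abelian $q$-group.
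\end{ex}

\begin{prop}\label{prop:constr}
Let $(p,q)$ be exceptional for $f(x)$. If $p\ne q$, then some $\{p,q\}$-group is a non-nilpotent
$f$-group. If $p=q$, then there are $f$-groups of $q$-power order and of arbitrarily large class.
\end{prop}

\begin{proof}
Let $\mu,n,F,\lambda$ be as in Definition~\ref{def:exc}. Put $\K:=\F_q(\lambda)$ and $P:=F^m$ with
$m\geqslant1$. Let $V$ be the free $\K[P]$-module with basis $v_0,\ldots,v_{n-1}$, and put
$v_n:=\lambda v_0$. We define a $\K$-linear map $A$ on $V$ by $A(e(t)v_r):=e(\mu t)v_{r+1}$. Then
$A\circ e(t)=e(\mu t)\circ A$ and $A^n=\lambda$. So $\alpha(v,t):=(Av,\mu t)$ is an automorphism of
$G:=V\rtimes P$. It is fixed-point-free because $\lambda\ne1$ and $\mu\ne1$.

Let $E_r^{(t)}$ be the image of $E_r$ under the homomorphism $\K[F]\longrightarrow\K[P]$ given by
$e(z)\longmapsto e(zt)$. By Lemma~\ref{lem:fox},
\[
W(v,t)=\Bigl(\sum_{r=0}^{n-1}E_r^{(t)}A^rv,\ f(\mu)t\Bigr)=(0,0).
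\]
So $G$ is an $f$-group. If $p\ne q$, then $G$ is not nilpotent, since $P$ acts non-trivially on $V$.
If $p=q$, then $c(G)>m$, since $\prod_j(e(t_j)-1)\ne0$ for a basis $t_1,\ldots,t_m$ of $P$ over $F$.
\end{proof}

\begin{ex}\label{ex:coeff}
Let $q$ be an odd prime and let $f(x):=(q-1)+x^4$. For the pair $(q,q)$, Lemma~\ref{lem:exc}(a)
leaves only the choice $\mu=\lambda=-1$. It gives $E_1=0$ and $E_0=\sum_{z\in\F_q}e(z)\ne0$, so the
pair is not exceptional. But the above construction with $m=1$, and with $V$ replaced by $V/E_0V$,
gives an $f$-group of class $q-1$. So the bound in Theorem~\ref{thm:B}(b) cannot depend on $d$ alone.
\end{ex}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $\kappa(f)\ne0$ by Proposition~\ref{prop:kappa}. For $i\geqslant2$, the factor
$\Gamma_{i+1}(G)/\Gamma_{i+2}(G)$ is a quotient of
$\Gamma_i(G)/\Gamma_{i+1}(G)\otimes G/\Gamma_2(G)$. By Lemma~\ref{lem:class2} and induction,
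$\kappa(f)$ annihilates $\Gamma_i(G)/\Gamma_{i+1}(G)$ for all $i\geqslant2$. Since $G$ is nilpotent,
the exponent of $\Gamma_2(G)$ divides a power of $\kappa(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
If $q$ does not divide $\kappa(f)$, then an $f$-group $G$ of $q$-power order satisfies
$\Gamma_2(G)=\Gamma_3(G)$ by Lemma~\ref{lem:class2}, so it is abelian.

Now let $q$ divide $\kappa(f)$. We claim that $J(f)$ has a zero in $\Fb_q^2$. If $\kappa(f)\ne0$, then
$q$ is a zero divisor in $\Z[x,y]/J(f)$. So it lies in a maximal ideal, and the residue field is finite
of characteristic $q$. If $\kappa(f)=0$, then $|a_d|=1$ by Proposition~\ref{prop:kappa}. So $J(f)$ has
a zero whose coordinates are algebraic integers, and we reduce it modulo a prime above $q$. This proves
the claim. Since $0$ and $1$ are not roots of $f(x)$ in $\Fb_q$, Proposition~\ref{prop:heis} applies.
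\end{proof}

\section{Auxiliary theorems for Lie rings}\label{sec:6}

In this section, $f(x)$ is primitive and $(G,\alpha)$ is an $f$-group of $q$-power order. We consider
the Lie algebra
\[
L:=\bigoplus_{i\geqslant1}\Gamma_i(G)/\Gamma_{i+1}(G)\otimes_\Z\Fb_q .
\]
It is generated by its first summand, and $c(L)=c(G)$. The induced linear automorphism, again written
$\alpha$, satisfies $f(\alpha)=0$. So its set $X$ of eigenvalues consists of at most $d$ roots of
$f(x)$. We have $0\notin X$, and $1\notin X$ by Lemma~\ref{lem:section}. For an $\alpha$-invariant
subspace $U$, we write $U_\xi$ for the generalized eigenspaces. Then
$[L_\xi,L_\mu]\subseteq L_{\xi\mu}$.

\subsection{A linearization theorem}\label{sec:6.1}

For $m\geqslant0$, we define
\[
\Psi_m(x_0,\ldots,x_m):=\sum_{i,k}x_0^i\,z_{i,k}(x_1)\cdots z_{i,k}(x_m).
\]
In particular, $\Psi_0(x_0)=f(x_0)$ and $\Psi_1(x_0,x_1)=\Theta(x_1,x_0)$.

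\begin{thm}\label{thm:lin}
Let $H$ be an $\alpha$-invariant subalgebra of $L$ and let $I$ be an $\alpha$-invariant ideal of $H$.
For $v\in I$ and $t_1,\ldots,t_m\in H$, we have
\begin{equation}\label{eq:lin}
\sum_{i,k}\bigl[\alpha^iv,\ z_{i,k}(\alpha)t_1,\ldots,z_{i,k}(\alpha)t_m\bigr]\in[I,[H,H]].
\end{equation}
For $m\leqslant1$, the sum is zero.
\end{thm}

\begin{proof}
The case $m=0$ is the equation $f(\alpha)=0$. For $m\geqslant1$, we use the standard method of deleting
variables, cf.\ \cite[Chapter 3]{Neumann}. Let $Y$ be the free group on the $y_{j,i}$ with
$0\leqslant j\leqslant m$ and $0\leqslant i\leqslant d$. We call the generators with first index $j$
the $j$-th \emph{block}. We call a word a \emph{law} if it vanishes under all substitutions
$y_{j,i}\longmapsto\alpha^i(g_j)$ with $g_j\in G$. For example,
\[
w:=\prod_{i=0}^d(y_{0,i}y_{1,i}\cdots y_{m,i})^{a_i}
\]
is a law. Let $\varepsilon_j$ be the endomorphism of $Y$ that sends the $j$-th block to $1$ and fixes
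the other generators, and put $\delta_j(u):=u\cdot\varepsilon_j(u)^{-1}$. The $\varepsilon_j$ are
commuting idempotents and they map laws to laws. So $w^*:=\delta_m\cdots\delta_1\delta_0(w)$ is a law,
and it lies in the kernel of every $\varepsilon_j$.

We express $w^*$ in basic commutators modulo $\Gamma_N(Y)$, where $N>\max\{c(G),m+1\}$. The map
$\varepsilon_j$ kills the basic commutators that involve the $j$-th block and fixes the others. By the
uniqueness in Theorem~\ref{thm:hall}, every basic commutator occurring in $w^*$ involves every block.
Those of weight $m+1$ define a Lie polynomial $\Lambda$ that is linear in each block. If
$g_j\in\Gamma_{n_j}(G)$, then those of greater weight take their values in
$\Gamma_{n_0+\cdots+n_m+1}(G)$. Hence $\Lambda$ vanishes under $y_{j,i}\longmapsto\alpha^iu_j$
whenever the $u_j$ come from lower central factors of $G$. By multilinearity, it vanishes for all
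$u_0,\ldots,u_m\in L$.

By the Jacobi identity, $\Lambda$ is an integral combination of left-normed brackets that begin in
block $0$. Let $\gamma(i_0,\ldots,i_m)$ be the sum of the coefficients of the brackets with entries
$y_{0,i_0},\ldots,y_{m,i_m}$. Modulo the ideal $[I,[H,H]]$ of $H$, the elements of $H$ act on $I$ by
commuting operators. Therefore
\[
\sum\gamma(i_0,\ldots,i_m)\,[\alpha^{i_0}v,\alpha^{i_1}t_1,\ldots,\alpha^{i_m}t_m]\in[I,[H,H]].
\]
For $m=1$, no reordering takes place and the sum is zero.

It remains to compute $\gamma$. Let $T$ be the free abelian group on the blocks $1,\ldots,m$, let $M$
be the free $\Z[T]$-module on block $0$, and map $Y$ to $M\rtimes T$ in the natural way. Put
$Z_{j,i,k}:=y_{j,0}^{a_0}\cdots y_{j,i-1}^{a_{i-1}}y_{j,i}^k\in T$. By Lemma~\ref{lem:fox}, the image
of $\delta_0(w)$ is $\sum_{i,k}\prod_{j=1}^mZ_{j,i,k}\cdot y_{0,i}\in M$. Applying $\varepsilon_j$
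replaces $Z_{j,i,k}$ by $1$. So the image of $w^*$ is
\[
\sum_{i,k}\prod_{j=1}^m(Z_{j,i,k}-1)\cdot y_{0,i}.
\]
Let $\Delta$ be the augmentation ideal of $\Z[T]$. For $u\in M$ and $t\in T$, we have
$[u,t]=(t^{-1}-1)\cdot u$, and $\Gamma_{m+2}(M\rtimes T)=\Delta^{m+1}M$. So modulo $\Delta^{m+1}M$,
the image of $w^*$ is also equal to
\[
(-1)^m\sum\gamma(i_0,\ldots,i_m)\prod_{j=1}^m(y_{j,i_j}-1)\cdot y_{0,i_0}.
\]
The monomials of degree $m$ in the $y_{j,i}-1$ form a basis of $\Delta^m/\Delta^{m+1}$, and
\[
Z_{j,i,k}-1\equiv\sum_{h<i}a_h(y_{j,h}-1)+k(y_{j,i}-1)\pmod{\Delta^2}.
\]
Hence $(-1)^m\gamma(i_0,\ldots,i_m)$ is the coefficient of $x_0^{i_0}\cdots x_m^{i_m}$ in $\Psi_m$.
This proves \eqref{eq:lin}.
\end{proof}

\begin{cor}\label{cor:eigen}
Let $H$ and $I$ be as in Theorem~\ref{thm:lin}.
\begin{itemize}
\item[(a)] If $[I_\xi,H_{\mu_1},\ldots,H_{\mu_m}]\not\subseteq[I,[H,H]]$, then
$\Psi_m(\xi,\mu_1,\ldots,\mu_m)=0$.
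\item[(b)] If $[L_\lambda,L_\mu]\ne0$, then $(\lambda,\mu)$ is a zero of $J(f)$.
\end{itemize}
\end{cor}

\begin{proof}
(a) We let $x_0,\ldots,x_m$ act as $\alpha$ on the respective factors of
$I_\xi\otimes H_{\mu_1}\otimes\cdots\otimes H_{\mu_m}$. The bracket induces a non-zero linear map from
this space to $I/[I,[H,H]]$, and by Theorem~\ref{thm:lin} this map vanishes on the image of $\Psi_m$.
So $\Psi_m$ is not invertible. But it acts as the sum of the scalar $\Psi_m(\xi,\mu_1,\ldots,\mu_m)$
and a nilpotent operator.

(b) We have $\lambda,\mu,\lambda\mu\in X$. The argument of (a), applied to the bracket
$L_\mu\otimes L_\lambda\longrightarrow L$, gives $\Theta(\lambda,\mu)=\Psi_1(\mu,\lambda)=0$.
\end{proof}

\subsection{A bound on the class}\label{sec:6.2}

\begin{prop}\label{prop:engel}
Suppose that $(q,q)$ is not exceptional, and let $H$ and $I$ be as in Theorem~\ref{thm:lin}. Then
$[I,H,\ldots,H]\subseteq[I,[H,H]]$, where $H$ occurs $b:=d(d+\ell)$ times on the left.
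\end{prop}

\begin{proof}
The elements of $H$ act on $I/[I,[H,H]]$ by commuting operators, and $|X|\leqslant d$. So if the
statement is false, then there are $\xi,\mu\in X$, an element $v\in I_\xi$, and elements
$t_1,\ldots,t_{d+\ell}\in H_\mu$ with
\[
[v,t_1,\ldots,t_{d+\ell}]\notin[I,[H,H]].
\]
No initial segment of this bracket lies in $[I,[H,H]]$. In particular, $\xi,\xi\mu,\ldots,\xi\mu^d$
all lie in $X$, so $\mu$ has order $n\leqslant d$. Put $\lambda:=\xi^n$. The roots of $x^n-\lambda$
are the $\xi\mu^s\in X$, and so $\lambda\notin\{0,1\}$.

We form the elements $E_r$ of Definition~\ref{def:exc} for these $\mu$ and $\lambda$, and we write
$E_r=\sum_{z\in F}c_{r,z}e(z)$. Let $0\leqslant s<n$ and $0\leqslant m<\ell$. Since
$[v,t_1,\ldots,t_s]\in I_{\xi\mu^s}$ and $s+m\leqslant d+\ell$, Corollary~\ref{cor:eigen}(a) gives
\[
0=\Psi_m(\xi\mu^s,\mu,\ldots,\mu)=\sum_{r=0}^{n-1}(\xi\mu^s)^r\sum_{z\in F}c_{r,z}z^m ,
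\]
where $0^0=1$. As $s$ varies, this is a Vandermonde system. So $\sum_zc_{r,z}z^m=0$ for all $r$ and
all $0\leqslant m<\ell$. For fixed $r$, at most $\ell$ of the $c_{r,z}$ are non-zero, so a second
Vandermonde system gives $E_r=0$. Hence $(q,q)$ is exceptional, a contradiction.
\end{proof}

\begin{thm}\label{thm:class}
If $(q,q)$ is not exceptional, then $c(G)\leqslant(d^2+d\ell)^{2^d}$.
\end{thm}

\begin{proof}
Let $H$ be a term of the derived series of $L$ and put $H':=[H,H]$. We apply
Proposition~\ref{prop:engel} successively to $I=\Gamma_1(H'),\Gamma_2(H'),\ldots$ and obtain
$\Gamma_{2+jb}(H)\subseteq\Gamma_{j+1}(H')$ for all $j\geqslant0$. So
$c(H)\leqslant1+b\cdot c(H')$. The derived length of $L$ is at most $2^d$ by
Theorem~\ref{thm:shalev}. Hence $c(G)=c(L)\leqslant1+b+\cdots+b^{2^d-1}\leqslant b^{2^d}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:7}

\begin{thm}\label{thm:nil}
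If $(G,\alpha)$ is a non-nilpotent $f$-group, then there is an exceptional pair $(p,q)$ of distinct
prime divisors of $|G|$.
\end{thm}

\begin{proof}
The group $G$ is solvable by Theorem~\ref{thm:rowley}. It acts non-trivially on some factor $V$ of a
maximal series of normal $\alpha$-invariant subgroups. After passing to a quotient, we may assume that
$V$ is a minimal normal $\alpha$-invariant subgroup. Then $V$ is an elementary abelian $q$-group for
some prime $q$. Let $C$ be its centralizer, and let $K/C$ be a minimal normal $\alpha$-invariant
subgroup of $G/C$. Then $K/C$ is an elementary abelian $p$-group for some prime $p$. By minimality of
$V$, it has no non-trivial fixed points on $V$, so $p\ne q$.

Let $P$ be a minimal $\alpha$-invariant subgroup of $K/C$. We may identify $P$ with the additive group
of a field $F=\F_p(\mu)$ on which $\alpha$ acts as multiplication by $\mu$. Then $f(\mu)=0$, and
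$\mu\notin\{0,1\}$ by Lemma~\ref{lem:section}. Let $n$ be the order of $\mu$. We write $A$ for the
action of $\alpha$ on $\overline V:=V\otimes\Fb_q$, and $e(t)$ for the action of $t\in F$. Then
$A\circ e(t)=e(\mu t)\circ A$, and $1$ is not an eigenvalue of $A$. If $v\in V$ and $g\in K$
represents $t$, then $W(vg)=W(g)=1$. So Lemma~\ref{lem:fox} gives the operator identity
\begin{equation}\label{eq:op}
\sum_{i,k}e\bigl(z_{i,k}(\mu)t\bigr)\circ A^i=0\qquad\text{for all }t\in F.
\end{equation}

Since $p\ne q$, the space $\overline V$ is the direct sum of its character spaces with respect to $F$,
and some non-trivial character $\chi$ occurs. The characters of $F$ are the maps
$z\longmapsto\chi(tz)$, and they are distinct for distinct $t\in F$. The operator $A^n$ commutes with
$F$, so it has an eigenvector $v$ in the $\chi$-space, say with eigenvalue $\lambda\ne0$. The vector
$A^rv$ belongs to the character $z\longmapsto\chi(\mu^{-r}z)$. So $v,Av,\ldots,A^{n-1}v$ are linearly
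independent. Their sum is not fixed by $A$, and hence $\lambda\ne1$.

We now apply \eqref{eq:op} to $v$. The coefficient of $A^rv$ in the result is the value at $E_r$ of the
character $z\longmapsto\chi(\mu^{-r}tz)$. Since $t$ is arbitrary, all characters of $F$ vanish at
$E_r$. The algebra $\Fb_q[F]$ is semisimple, so $E_r=0$ for all $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (a), and let the $\pi$-group $G$ be an $f$-group. It is nilpotent by Theorem~\ref{thm:nil}. Its
Sylow subgroups are characteristic, so they are $f$-groups, and Theorem~\ref{thm:class} bounds their
class. This gives (b). Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{prop:constr}.
\end{proof}

\section{Proof of the corollaries}\label{sec:8}

\subsection{Proof of Corollary~\ref{cor:main}}\label{sec:8.1}

\begin{defi}\label{def:iota}
Let $f(x)$ be irreducible. If $f(x)\in\{\pm x,\pm(x-1)\}$, then we put $\iota^*(f):=1$. Otherwise, we
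put
\[
\iota^*(f):=\kappa(f)\cdot R(f)=\kappa(f)\prod_{n=2}^d\Res(f(x),x^n-1).
\]
\end{defi}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The polynomials in $\mathcal E_d$ have leading coefficient $\pm1$ and bounded roots. So their
coefficients are bounded and $\mathcal E_d$ is finite. Let $f(x)\notin\mathcal E_d$ be irreducible of
degree $d$. If $f(x)\in\{\pm x,\pm(x-1)\}$, then every $f$-group is trivial. Otherwise,
$f(0)f(1)\ne0$ and one of the conditions (a), (b), (d) of Theorem~\ref{thm:A} holds. So
$\iota^*(f)\ne0$ by that theorem and Lemma~\ref{lem:exc}(b).

Let $G$ be an $f$-group of order coprime to $\iota^*(f)$. By Lemma~\ref{lem:exc}(a), no pair of prime
divisors of $|G|$ is exceptional. So $G$ is nilpotent by Theorem~\ref{thm:nil}, and it is then abelian
by Theorem~\ref{thm:A}.
\end{proof}

\begin{rem}
Let $f(x)$ be irreducible with $f(0)f(1)\ne0$. The proof uses only that $\kappa(f)\ne0$. Together with
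Proposition~\ref{prop:sharp}, it shows that the conclusion of Corollary~\ref{cor:main} holds for $f(x)$
if and only if $\kappa(f)\ne0$. So each polynomial in $\mathcal E_d$ can be decided by a finite
computation.
\end{rem}

\subsection{Proof of Corollary~\ref{cor:cyc}}\label{sec:8.2}

\begin{proof}[Proof of Corollary~\ref{cor:cyc}]
Let $p<q$ be the prime divisors of $n$. Since $\Phi_n(x)=\Phi_{pq}(x^{n/pq})$, a power $\alpha$ of the
given automorphism has the ordered identity $f(x):=\Phi_{pq}(x)$. A fixed point $g$ of $\alpha$
satisfies $g=g^{f(1)}=W(g)=1$, so $G$ is an $f$-group. It is nilpotent by Theorem~\ref{thm:bm}, and we
may therefore assume that it has prime power order. Let $L$ be its Lie algebra, as in
Section~\ref{sec:6}.

If $p=2$, then $L$ is abelian by Corollary~\ref{cor:eigen}(b) and Proposition~\ref{prop:pq}. If $p$ is
odd, then the same two results give $[L_\lambda,L_\mu]=0$ for $\lambda\ne\mu$. So $\Gamma_3(L)$ is
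spanned by the spaces $[[L_\lambda,L_\lambda],L_\mu]$. Such a space lies in $[L_{\lambda^2},L_\mu]$,
so it is zero unless $\mu=\lambda^2$. By the Jacobi identity, it is also zero unless $\mu=\lambda$.
Since $\lambda\notin\{0,1\}$, we get $\Gamma_3(L)=0$, and hence $c(G)=c(L)\leqslant2$. The bound is
attained by Example~\ref{ex:cyc}.
\end{proof}

\end{document}
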